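\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}

\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CR}{\mathcal R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mA}{\mathbb A}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\sep}{{\rm sep}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\rc}{{\rm c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\charac}{char}

\title{Rational points and isotriviality of varieties with ample cotangent sheaf over function fields}
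\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finitely generated extension of an algebraically closed field $k$ and let $X$ be a projective $K$-scheme with ample cotangent sheaf. We prove that $X(K)$ is a finite union of constant families and Frobenius orbits. We also prove that every subvariety of $X$ with dense rational points is, over $K^\sep$, the image of a $k$-variety under a finite purely inseparable morphism.

\noindent If $X$ is a smooth variety of dimension $n$ with dense rational points and $\charac(k)=p>0$, we show that $X$ is isotrivial whenever the Chern numbers of $\Omega_X$ satisfy $\rc_1\rc_{n-1}\leqslant(p+1)\rc_n$. The constant $p+1$ is best possible for every $p$ and every $n\geqslant2$. These results strengthen a theorem of Gillet and R\"ossler.
\end{abstract}

\section{Introduction}

Over a function field, the Bombieri-Lang conjecture predicts that a variety of general type has a dense set of rational points only if it comes, in a suitable sense, from the field of constants (see \cite{Lang}). For curves this is due to Manin \cite{Manin} and Grauert \cite{Grauert} in characteristic $0$ and to Samuel \cite{Samuel} in positive characteristic. For subvarieties of abelian varieties, see \cite{Buium} and \cite{Hrushovski}. In characteristic $0$, the conjecture was recently proven by Xie-Yuan and Gao for varieties which are finite over abelian varieties (see \cite{XY} and the survey \cite{Survey}). Smooth varieties with ample cotangent bundle were treated in characteristic $0$ by Noguchi \cite{Noguchi} and Martin-Deschamps \cite{MD}. The strongest earlier result on this last class that we know of is the following.

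\begin{theor}[Gillet-R\"ossler \cite{GR}]\label{GRth}
Let $K$ be a function field in one variable over an algebraically closed field $k$. Let $X/K$ be smooth and projective with ample cotangent bundle, and let $\fR$ be an irreducible component of the closure of $X(K)$. Then $\fR_{K^\sep}$ is the image of $Y_{K^\sep}$ under a finite morphism, for some projective $k$-variety $Y$. The morphism can be chosen birational if $\charac(k)=0$, and also if $\fR=X$ has dimension $n$ and $\charac(k)>n^2\int_X\rc_1(\Omega_X)^n$.
\end{theor}

Gillet and R\"ossler expect that the restriction on $K$ can be lifted, and they suggest that such covers might be taken purely inseparable. Their theorem also leaves open whether birationality requires any condition on the characteristic. We answer these three questions, and we describe the set $X(K)$ itself.

From now on, $k$ is algebraically closed, $K$ is any finitely generated extension of $k$, and $X$ is a projective $K$-scheme, possibly singular. We write $p=\charac(k)$.

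Consider the morphisms $g:T_{\bar K}\to X_{\bar K}$, where $T$ is a projective $k$-variety. We let $X^{\rm c}\subseteq X_{\bar K}$ be the union of those images $g(T_{\bar K})$ which have positive dimension. A set of the form $g(T(k))$ will be called a {\it constant family}; a single point is an example. If $T$ is defined over a finite field $\mF_q\subset k$, with Frobenius endomorphism $\Fr$, and if $Q\in T(\bar K)$, then the set $\{g(\Fr^i(Q))\,|\,i\geqslant0\}$ will be called a {\it Frobenius orbit}.

\begin{theor}\label{Mtheor}
Suppose that the coherent sheaf $\Omega_{X/K}$ is ample.
\begin{itemize}
\item[\rm(a)] The set $X^{\rm c}$ is closed and contains almost all points of $X(K)$.
\item[\rm(b)] The set $X(K)$ is a finite union of constant families and, if $p>0$, of Frobenius orbits.
\end{itemize}
Let $\fR\subseteq X$ be a closed subvariety in which $\fR(K)$ is dense.
\begin{itemize}
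\item[\rm(c)] There is a normal projective $k$-variety $Y$ and a finite, surjective, purely inseparable morphism
$$h:Y_{K^\sep}\to\fR_{K^\sep}$$
with the following universal property. If $T$ is a normal projective $k$-variety, then every surjective morphism $T_{\bar K}\to\fR_{\bar K}$ is the composition of a unique $k$-morphism $T\to Y$ with $h$.
\item[\rm(d)] Suppose that $p>0$ and that $\fR$ is smooth of dimension $n\geqslant1$. Then either $h$ is an isomorphism or its exponent $e\geqslant1$ satisfies
$$\int_\fR\rc_1(\Omega_\fR)\,\rc_{n-1}(\Omega_\fR)>(p^e+1)\int_\fR\rc_n(\Omega_\fR).$$
\item[\rm(e)] Suppose that $X$ is a smooth, geometrically irreducible subvariety of $\mP^N_K$ of degree at most $d$. If $p$ exceeds a constant $p_0(N,d)$, then $h$ is birational for every $\fR$, smooth or not.
\end{itemize}
\end{theor}

Thus a smooth $n$-dimensional variety with ample cotangent bundle and dense rational points is isotrivial as soon as
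\begin{equation}\label{crit}
p+1\geqslant\frac{\int_X\rc_1(\Omega_X)\,\rc_{n-1}(\Omega_X)}{\int_X\rc_n(\Omega_X)}.
\end{equation}
By \cite{FL}, the denominator is a positive integer and the numerator is at most $\int_X\rc_1(\Omega_X)^n$. So \eqref{crit} is weaker than the hypothesis in Theorem \ref{GRth}. For a surface with $\rc_1^2\leqslant3\rc_2$, it holds for every $p$.

Our second theorem shows that (d) is optimal in every characteristic, in every dimension $n\geqslant 2$ and for every exponent.

\begin{theor}\label{Etheor}
Suppose that $p>0$ and let $K=k(t)$. Let $n\geqslant2$, $e\geqslant1$ and $\varepsilon>0$. There is a smooth projective $K$-variety $X$ of dimension $n$, with $\Omega_X$ ample and $X(K)$ dense, such that the morphism $h$ attached to $\fR=X$ has degree $p^e$ and exponent $e$, and such that
$$\int_X\rc_1(\Omega_X)\,\rc_{n-1}(\Omega_X)<(p^e+1+\varepsilon)\int_X\rc_n(\Omega_X).$$
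In particular, $X$ is not isotrivial.
\end{theor}

{\bf Remark.} For smooth curves in positive characteristic, (b) is due to Samuel \cite{Samuel}. Compare also the $F$-sets of Moosa and Scanlon \cite{MS} on isotrivial semiabelian varieties. The constant $p_0(N,d)$ in (e) comes from a noetherian argument and we have not computed it.

The proof of Theorem \ref{Mtheor} keeps the central idea of \cite{GR}, which is to study the complete subvarieties of the whole tower of jet schemes. We do not compactify the jet schemes over the base and we use no N\'eron desingularisation. Instead we bound the poles of the values of regular functions on jets, and this works over a base of any dimension. Assertion (d) rests on an inequality between Chern numbers, which replaces the slope estimates of \cite{RosslerSSS} used in \cite{GR}. To find the Frobenius orbits, we apply the theory a second time, to a closed fibre and with $\bar\mF_p$ as the field of constants.

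The varieties in Theorem \ref{Etheor} are quotients of a fixed variety by a moving infinitesimal group action, in the spirit of Moret-Bailly's pencils \cite{MB}. The action is built from a higher-dimensional Tango structure (compare \cite{Raynaud} and \cite{Mukai}). The ampleness of their cotangent bundles is derived from a theorem of S.-Y.~Xie \cite{Xie}.

Section \ref{sec2} contains the preliminaries on ample sheaves, Chern numbers and jet schemes. Theorem \ref{Mtheor} is proven in section \ref{sec3} and Theorem \ref{Etheor} in section \ref{sec4}.

{\bf Notations.} Varieties are integral. A finite surjective morphism of varieties is called purely inseparable if the extension $L'|L$ of function fields is; in characteristic $0$ this means birational. Its exponent is the least $e$ such that $L'^{p^e}\subseteq L$. A $K$-variety is isotrivial if it becomes isomorphic over $\bar K$ to the base change of a $k$-variety. The absolute Frobenius of a scheme $S$ is $F_S$. We often omit pull-backs from the notation. ``Almost all'' allows finitely many exceptions.

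\section{Preliminaries}\label{sec2}

\subsection{Ample sheaves and pseudo-torsors}\label{ssec1}

Let $S$ be a projective scheme over a noetherian ring $R$. A coherent sheaf $\CF$ on $S$ is {\it ample} if, for one (equivalently, for each) ample line bundle $H$, there is a $b\geqslant1$ such that $\Sym^b(\CF)\otimes H^{-1}$ is globally generated. For vector bundles this is the usual notion.

Ampleness passes to quotients and to finite pull-backs, and it spreads out from a generic fibre. In particular, closed subschemes inherit the ampleness of the cotangent sheaf. If $\CF$ is ample, then $\CO(1)$ is ample on $\mP(\CF^{\oplus s})={\rm Proj}\,\Sym(\CF^{\oplus s})$, because $\CO(b)\otimes H^{-1}$ is globally generated there.

\begin{lemma}\label{vanish}
Let $R$ be an algebraically closed field and let $\CF,H,b$ be as above. Let $f:T\to S$ be a non-constant morphism from a projective variety.
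\begin{itemize}
\item[\rm(i)] We have $\Hom(f^*\CF,\CO_T)=0$.
\item[\rm(ii)] Suppose that $R$ has characteristic $p>0$ and that $\Omega_T^\vee\otimes f^*H^a$ is globally generated. Then $\Hom(F_T^{j,*}f^*\CF,\Omega_T^{\vee\vee})=0$ whenever $p^j>ab$.
\end{itemize}
\end{lemma}
\begin{proof}
The $b$-th symmetric power of a non-zero map $f^*\CF\to\CO_T$ would produce a non-zero section of $f^*H^{-1}$, which is impossible. In (ii), a non-zero map can be paired with a section of $\Omega_T^\vee\otimes f^*H^a$ to give a non-zero map $F_T^{j,*}f^*\CF\to f^*H^a$. In the same way, this produces a non-zero section of $f^*H^{ab-p^j}$.
\end{proof}

A {\it pseudo-torsor of type $\CF$} is an $S$-scheme $V=\Spec_S(\Sym(\CE)/(\iota-1))$, where
$$\CO_S\stackrel{\iota}{\to}\CE\to\CF^{\oplus s}\to0$$
is an exact sequence of coherent sheaves. The sheaf $\Omega_{V/S}$ is then the pull-back of $\CF^{\oplus s}$. Two liftings to $V$ of a morphism $f:T\to S$ differ by an element of $\Hom(f^*\CF,\CO_T)^{s}$. If $\CF$ is locally free, then torsors under $(\CF^\vee)^{\oplus s}$ are examples.

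For any $R$-scheme $V$, we write $\Sigma(V)$ for the union of the (images in $V$ of the) complete curves lying in the geometric fibres of $V\to\Spec(R)$. The next lemma is a relative form of results in \cite[par.~1]{MD}. Its proof is the usual argument of Zariski and Fujita.

\begin{lemma}\label{torsor}
Let $V$ be a pseudo-torsor of type $\CF$, with $\CF$ ample. Then $\Sigma(V)$ is closed and proper over $R$, and its formation commutes with base change. Every line bundle on $V$ is generated by its global sections outside $\Sigma(V)$.
\end{lemma}
\begin{proof}
Let $P$ be the schematic closure of $V$ in $\mP(\CE)$. The section $\iota$ of $\CO(1)$ cuts out a Cartier divisor $D\subseteq P$ with complement $V$. Since $D$ is a closed subscheme of $\mP(\CF^{\oplus s})$, the bundle $\CO(D)|_D$ is ample. For $j\gg0$ the maps $H^1(P,\CO((j-1)D))\to H^1(P,\CO(jD))$ are therefore surjective, and hence eventually bijective. So the sections of $\CO(jD)|_D$ lift to $P$, and $\CO(jD)$ is globally generated.

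We obtain a morphism $\phi:P\to\mP^l_R$, which is finite on $D$ and satisfies $V=\phi^{-1}(\mA^l_R)$. Thus $\Sigma(V)$ is the locus where $\phi$ is not quasi-finite. This proves the first assertion. The Stein factorisation of $\phi|_V$ gives a proper morphism from $V$ to an affine scheme, which is an isomorphism over the image of $V\setminus\Sigma(V)$. This proves the second.
\end{proof}

\subsection{An inequality between Chern numbers}\label{ssec2}

Let $E$ be an ample vector bundle of rank $n$ on a smooth projective variety $S$ of dimension $n\geqslant1$ over an algebraically closed field. We shall use the following theorem of Fulton and Lazarsfeld, which holds in all characteristics (\cite[Th.~II]{FL}, \cite[Th.~12.1]{Fulton}). In the total space of an ample vector bundle, a cone whose dimension equals the rank has positive intersection number with the zero section.

\begin{lemma}\label{chern}
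Let $0<r<n$ and let $\delta:\Lambda^rE\to M$ be a non-zero map to a line bundle. Then $\int_S\rc_1(M)\rc_{n-1}(E)>\int_S\rc_n(E)$.
\end{lemma}
\begin{proof}
Write $(s_0,\dots,s_r)$ for a point of the total space of $E^{\oplus(r+1)}$. The subvariety $D=\{s_0\wedge s_1=0\}$ has codimension $n-1$ and its class is the pull-back of $\rc_{n-1}(E)$ (see \cite[14.4]{Fulton}). The subvariety $D_1=\{s_1=0\}$ is a prime divisor of $D$ and its class is the pull-back of $\rc_n(E)$.

Consider the section $\delta(s_1\wedge\dots\wedge s_r)$ of the pull-back of $M$ to $D$. It is not identically zero, as one sees by taking $s_0=0$. It vanishes on $D_1$. It also vanishes at some point with $s_0=0$ and $s_1\neq0$: take $s_2=0$ if $r\geqslant2$, and take $s_1$ in the kernel of $\delta$ if $r=1$. Its divisor is thus $[D_1]+\Gamma$, where $\Gamma$ is a non-zero effective cycle.

The components of $\Gamma$ are cones of codimension $n$. The intersection number of $\Gamma$ with the zero section is $\int_S(\rc_1(M)\rc_{n-1}(E)-\rc_n(E))$, so this number is positive.
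\end{proof}

\begin{cor}\label{corchern}
Suppose that the characteristic is $p>0$ and that there is a non-zero map $F_S^{e,*}E\to E$ with $e\geqslant1$. Then $\int_S\rc_1(E)\rc_{n-1}(E)>(p^e+1)\int_S\rc_n(E)$.
\end{cor}
\begin{proof}
Let $r$ be the generic rank of the map. We have $r<n$, since $\det(E)^{1-p^e}$ has no non-zero section. Let $M$ be the determinant of the saturation of the image. There are non-zero maps
$$\Lambda^r(F_S^{e,*}E)\to M,\qquad\Lambda^{n-r}E\to\det(E)\otimes M^{-1},$$
defined outside codimension $2$ and hence everywhere. The bundle $F_S^{e,*}E$ is ample and its $i$-th Chern class is $p^{ei}\rc_i(E)$. So Lemma \ref{chern} gives
$$\int_S\rc_1(M)\rc_{n-1}(E)>p^e\int_S\rc_n(E),\qquad\int_S(\rc_1(E)-\rc_1(M))\rc_{n-1}(E)>\int_S\rc_n(E).$$
Now add these inequalities.
\end{proof}

\subsection{Jet schemes and rigidity}\label{ssec3}

Let $U$ be a smooth $k$-variety and let $\CX$ be a projective $U$-scheme. Let $U_m$ be the $m$-th infinitesimal neighbourhood of the diagonal in $U\times U$. The jet scheme $J^m=J^m(\CX/U)$ is obtained by pulling $\CX$ back to $U_m$ along one projection and taking the Weil restriction along the other (compare \cite[sec.~2]{RosslerMM}). For $u\in U(k)$, the fibre $J^m_u$ represents the functor
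$$T\mapsto\Mor_U(T\times_k\Spec(\CO_{U,u}/\mathfrak m_u^{m+1}),\CX).$$
We need the following facts.

\begin{itemize}
\item[(J1)] The construction is functorial in $\CX$ and compatible with \'etale base change on $U$. It preserves closed immersions. Each section $P$ of $\CX=J^0$ has compatible liftings $j^mP$ to the $J^m$.
\item[(J2)] If $T$ is a projective $k$-variety, then $J^m(T\times U/U)\to T\times U$ has a canonical section. So a $U$-morphism $g:T\times U\to\CX$ has a canonical lifting to $J^m$, which sends $t\in T(k)$ to $j^m(g(t))$. Similarly, suppose that $p^j>m$ and that the generic fibre of $\CX$ is defined over $k(U)^{p^j}$. Then $J^m\to\CX$ has a section on that fibre, because the two projections $U_m\to U$ agree on $p^j$-th powers.
\item[(J3)] If $\Omega_U$ is free, then $J^{m+1}\to J^m$ is a pseudo-torsor whose type is the pull-back of $\Omega_{\CX/U}$. If $\CX/U$ is smooth, it is a torsor.
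\end{itemize}

For smooth $\CX/U$, (J3) is the standard description of liftings across a square-zero ideal, with $s$ the rank of $\Sym^{m+1}(\Omega_U)$. In general, embed $\CX$ in $\mP^N_U$ and restrict to $J^m$ the torsor attached to $\mP^N_U$. A local equation $f$ of $\CX$, evaluated on jets, gives $s$ affine functions on this torsor. Their linear parts are the $s$ copies of $df$, and together these functions cut out $J^{m+1}$. One takes for $\CE$ the sheaf of affine functions modulo the subsheaf that they generate.

\begin{lemma}\label{rigid}
Suppose that the fibres of $\CX\to U$ have ample cotangent sheaves.
\begin{itemize}
\item[\rm(i)] A non-constant morphism from a projective variety to a geometric fibre of $\CX$ has at most one lifting to $J^m$.
\item[\rm(ii)] Let $K=k(U)$, let $L\supseteq K^\sep$ be an algebraically closed field and let $T$ be a geometrically integral projective $K^\sep$-variety. Then every non-constant morphism $T_L\to\CX_L$ is defined over $K^\sep$.
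\item[\rm(iii)] Let $u\in U(k)$ and let $f:T\to\CX_u$ be a non-constant morphism from a projective $k$-variety. On each connected \'etale neighbourhood $(U',u')$ of $u$, there is at most one extension of $f$ to a $U'$-morphism $T\times U'\to\CX_{U'}$. If $f$ lifts to $J^m_u$ for all $m$, then an extension exists for some $U'$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) follows from (J3) and Lemma \ref{vanish}(i). By the same lemma, the schemes of morphisms relevant to (ii) and (iii) are unramified over their bases at every non-constant morphism. They are also separated. This gives (ii) and the uniqueness in (iii).

If $f$ lifts to all the $J^m_u$, the liftings are compatible by (i). They provide a retraction of the map from $\widehat\CO_{U,u}$ to the completed local ring at $f$ of the scheme of morphisms. This map is surjective by unramifiedness, so it is bijective. The scheme of morphisms is therefore \'etale over $U$ at $f$.
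\end{proof}

\section{Proof of Theorem \ref{Mtheor}}\label{sec3}

{\it Outline of the proof.}

In Step I we define a closed set $\CZ$ by means of the complete curves in the jet schemes. In Step II we show that $\CZ$ contains almost all rational points. In Steps III and IV we cover $\CZ$ by constant varieties, which gives (a) and (c). Step V contains the degree estimates (d) and (e). Assertion (b) is proven in Step VI.

{\it The proof.}

We may suppose that $\dim(\fR)>0$. Choose a smooth affine $k$-variety $U$ with function field $K$ and with $\Omega_U$ free, and a projective model $\CX\subseteq\mP^N_U$ of $X$ with $\Omega_{\CX/U}$ ample.

{\bf Step I.} Complete curves in the jet schemes.

Let $\Sigma_m:=\Sigma(J^m)$. We claim that $\Sigma_m$ is closed and proper over $U$. For $m=0$, it is the locus where $\CX\to U$ is not quasi-finite. Suppose that the claim holds for $m$ and give $\Sigma_m$ its reduced structure. Then $\Sigma_m\to\CX$ is proper and affine, hence finite. So
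$$V_{m+1}:=J^{m+1}\times_{J^m}\Sigma_m$$
is a pseudo-torsor of ample type over $\Sigma_m$. The affine morphism $J^{m+1}\to J^m$ sends complete curves to complete curves, so $\Sigma_{m+1}=\Sigma(V_{m+1})$. The claim now follows from Lemma \ref{torsor}.

The images of the $\Sigma_m$ in $\CX$ form a decreasing sequence of closed sets. We let $\CZ$ be its eventual value. The geometric fibres of $\CZ$ are unions of curves. By Lemma \ref{rigid}(ii) and (J2), we have
\begin{equation}\label{incl}
X^{\rm c}\subseteq\CZ_{\bar K}.
\end{equation}

{\bf Step II.} The jets of the rational points.

\begin{lemma}\label{poles}
Let $V\subseteq J^m_K$ be a closed subscheme and let $f\in\Gamma(V,\CO_V)$. The values $f(j^mP)$, for $P\in X(K)$ with $j^mP\in V$, lie in a finite-dimensional $k$-subspace of $K$.
\end{lemma}
\begin{proof}
Let $B$ be a normal projective $k$-variety with function field $K$ and smooth locus $B^\circ$. Let $\bar\CX$ be the closure of $X$ in $\mP^N_{B^\circ}$. Cover the closure of $V$ in $J^m(\bar\CX/B^\circ)$ by finitely many affine open sets $V_i$, each lying over an affine open subset of $B^\circ$. Choose $a_i\in K^*$ such that $a_if$ is regular on $V_i$.

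Let $v$ be a prime divisor of $B$. By properness $P$ extends over the generic point of $v$, so $j^mP$ is an $\CO_{B,v}$-point of some $V_i$. Hence $v(f(j^mP))\geqslant-\max_iv(a_i)$. All the values are thus sections of $\CO_B(D)$ for a single Weil divisor $D$.
\end{proof}

\begin{prop}\label{points}
For each $m$, we have $j^mP\in\Sigma_m$ for almost all $P\in X(K)$. In particular, $\CZ$ contains almost all points of $X(K)$.
\end{prop}
\begin{proof}
The case $m=0$ is clear. By induction, it is enough to show that the set $\Pi$ of all $P$ with $j^mP\in\Sigma_m$ and $j^{m+1}P\notin\Sigma_{m+1}$ is finite.

Let $x_0,\dots,x_N$ be the homogeneous coordinates. By Lemma \ref{torsor}, the pull-back of $\CO(-1)$ to $V_{m+1,K}$ has finitely many sections $\omega_l$ with no common zero outside $\Sigma_{m+1}$. Apply Lemma \ref{poles} to the functions $\omega_lx_i$. We obtain a finite-dimensional $k$-subspace $\Lambda\subseteq K$ such that each $P\in\Pi$ has a vector of homogeneous coordinates $\lambda(P)\in\Lambda^{N+1}\setminus\{0\}$.

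View $\Lambda^{N+1}\setminus\{0\}$ as a $k$-variety $T$. The inclusion $\Lambda\subseteq K$ defines a rational map $g:T_K\dashrightarrow\mP^N_K$. It is regular at every point of $T(k)$ and satisfies $g(\lambda(P))=P$.

Suppose that $\Pi$ is infinite. Then the closure of $\lambda(\Pi)$ has a component $T'$ of positive dimension, and $g$ maps $T'_K$ into $X$. Join two distinct points $\lambda(P),\lambda(P')$ of $T'$ by an irreducible curve in $T'$, and let $C$ be the smooth projective model of this curve. We get a non-constant morphism $C_K\to X$. By (J2), the image of its canonical lifting is a complete curve through $j^{m+1}P$. This contradicts $P\in\Pi$.
\end{proof}

{\bf Step III.} The tower above a closed point.

This step is a variant of Steps III and IV in \cite{GR}. Let $u\in U(k)$ and let $Z\subseteq\CX_u$ be a closed subvariety of positive dimension, with normalisation $\nu:\widetilde Z\to Z$.

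If $Z$ lies in the image of $\Sigma_m$, then some complete subvariety $Z_m\subseteq J^m_u$ maps onto $Z$. Let $Z'_m$ be another such subvariety, possibly the same one. By Lemma \ref{rigid}(i), the two projections to $J^m_u$ agree on each reduced irreducible component of $Z_m\times_ZZ'_m$ which dominates $Z$. Hence {\it $Z_m$ is unique, and it is finite and purely inseparable over $Z$.} If $Z_{m+1}$ exists, it maps onto $Z_m$. When $p>0$, let $e_m$ be the exponent of $Z_m\to Z$.

\begin{lemma}\label{jump}
If $j:=e_{m+1}>e_m$, then $\Hom(F_{\widetilde Z}^{j,*}\nu^*\Omega_{\CX_u},\Omega_{\widetilde Z}^{\vee\vee})\neq0$.
\end{lemma}
\begin{proof}
Let $Z'$ be the normalisation of $Z$ in $k(Z)^{1/p^j}$. As a morphism of schemes, $Z'\to\widetilde Z$ can be identified with $F^j_{\widetilde Z}$. Since $k$ is perfect, this identifies $\Omega_{Z'}$ with $\Omega_{\widetilde Z}$.

Consider $\psi:Z'\to Z_{m+1}\subseteq J^{m+1}_u$ and its differential $\psi^*\Omega_{J^{m+1}_u}\to\Omega_{Z'}^{\vee\vee}$. The differential is non-zero, because $k(Z_{m+1})\not\subseteq k(Z')^p$. It factors through $\psi^*\Omega_{J^{m+1}_u/J^m_u}$, because $k(Z_m)\subseteq k(Z')^p$. By (J3), this last sheaf is a direct sum of copies of the pull-back of $\Omega_{\CX_u}$.
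\end{proof}

Now suppose that $Z\subseteq\CZ_u$, so that all the $Z_m$ exist. If $p>0$, then the $e_m$ are bounded by Lemmas \ref{jump} and \ref{vanish}(ii). So in every characteristic the fields $k(Z_m)$ lie in a single finite extension of $k(Z)$, and they stabilise. Let $Y(Z)$ be the normalisation of $Z_m$ for $m\gg0$.

The morphism $Y(Z)\to\CX_u$ lifts to all the $J^m_u$. By Lemma \ref{rigid}(iii), it extends to a morphism
$$h_Z:Y(Z)\times U'\to\CX_{U'}$$
over an \'etale neighbourhood $U'$ of $u$. After shrinking $U'$, we may suppose that $h_Z$ is finite.

{\bf Step IV.} Proof of (a) and (c).

In view of \eqref{incl} and Proposition \ref{points}, assertion (a) follows from the inclusion $\CZ_{\bar K}\subseteq X^{\rm c}$. To prove it, we may replace $U$ by an affine variety which is \'etale over $U$. So we may suppose that the irreducible components $\CZ^i$ of $\CZ$ dominate $U$, that their fibres are geometrically irreducible of constant dimension, and that the $\CZ^i_u$ are the distinct irreducible components of $\CZ_u$.

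Let $Z=\CZ^i_u$. The image of $h_Z$ is irreducible, contains $Z$ and lies in $\CZ_{U'}$ by \eqref{incl}. It therefore lies in $\CZ^i_{U'}$, and it equals $\CZ^i_{U'}$ for dimension reasons. Hence
\begin{equation}\label{equal}
X^{\rm c}=\CZ_{\bar K},
\end{equation}
and each component of $X^{\rm c}$ is the image of a constant variety under a finite morphism.

We turn to (c). We may replace $X$ by $\fR$, which is geometrically integral because its rational points are dense. By (a) we then have $X^{\rm c}=X_{\bar K}$. {\it In the rest of this step we use only that $X$ is geometrically integral and that $X^{\rm c}=X_{\bar K}$.}

Among the finite surjective morphisms $h:Y_{\bar K}\to X_{\bar K}$, with $Y$ a normal projective $k$-variety, choose one of least degree. Let $g:T_{\bar K}\to X_{\bar K}$ be surjective, with $T$ a normal projective $k$-variety. Both morphisms are defined over $K^\sep$. After an \'etale base change, we may suppose that they extend over $U$, that they are surjective on all fibres and that the fibres of $\CX$ are geometrically integral.

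Let $u\in U(k)$ and $Z=\CX_u$. The canonical lifting of $g_u$ to $J^m_u$ has image $Z_m$, by the uniqueness of $Z_m$. Since $T$ is normal, $g_u$ factors through a $k$-morphism $\varphi:T\to Y(Z)$. Lemma \ref{rigid}(iii) gives $g=h_Z\circ\varphi$ over $U'$. In the same way $h=h_Z\circ\psi$, where $\psi:Y\to Y(Z)$ is finite and surjective.

By the minimality of $\deg(h)$, the morphism $\psi$ has degree $1$, so it is an isomorphism. Thus $g$ factors through $h$, and moreover
\begin{equation}\label{special}
h_u\ \textrm{ is the morphism }\ Y(\CX_u)\to\CX_u\ \textrm{ for general }u\in U(k).
\end{equation}
The degree of $h$ is that of a general $h_u$. So is the answer to the question whether the $p^e$-th powers of local generators of $h_*\CO$ lie generically in $\CO$. Therefore $h$ is purely inseparable, with the same exponent as a general $h_u$. It is in particular generically injective on geometric points, so the factorisation of $g$ is unique.

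{\bf Step V.} Proof of (d) and (e).

For (d), we may again suppose that $X=\fR$. If $h$ is not an isomorphism, then $e\geqslant1$, since $X$ is smooth. Choose $u$ general, so that $Z=\CX_u$ is smooth and has the same Chern numbers as $X$. By \eqref{special}, there is an $m$ with $e_m<e_{m+1}=e$. Lemma \ref{jump} gives a non-zero map $F_Z^{e,*}\Omega_Z\to\Omega_Z$, and Corollary \ref{corchern} proves (d).

For (e) we need the following boundedness statement.

\begin{lemma}\label{bounded}
Given $N,d,D$, there is a $D'\geqslant D$ with the following property. Let $S\subseteq\mP^N$ be a smooth projective variety of degree $\leqslant d$ with ample cotangent bundle, over any algebraically closed field. Let $\nu:\widetilde Z\to S$ be the normalisation of a closed subvariety of positive dimension and of degree $\leqslant D$. Then:
\begin{itemize}
\item[\rm(1)] the fibres of $\nu$ have length $\leqslant D'$;
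\item[\rm(2)] in Lemma \ref{vanish}, applied to $\nu$, $\Omega_S$ and $\CO(1)$, one can choose $a,b$ with $ab\leqslant D'$;
\item[\rm(3)] for every torsor $V$ under $\nu^*\Omega_S^\vee$, the irreducible components of the image of $\Sigma(V)$ in $S$ have degree $\leqslant D'$.
\end{itemize}
\end{lemma}
\begin{proof}
The subvarieties of $\mP^N$ of bounded degree are the geometric fibres of a family over a scheme of finite type over $\mZ$ (see \cite[Exp.~XIII]{SGA6}). Smoothness and ampleness are open conditions, so the same is true of our pairs of varieties.

By noetherian induction, we may replace the base by an affine scheme of finite type which surjects onto it, in such a way that the varieties $\widetilde Z$ and their tangent sheaves form families and the spaces $H^1(\widetilde Z,\nu^*\Omega_S^\vee)$ are the fibres of a free module of cohomology classes. This gives (1) and (2). All the torsors $V$ then occur in one family over the total space of that module. Applying Lemma \ref{torsor} to this family gives (3).
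\end{proof}

Put $D_0=d$, $D_{i+1}=D_i'$ and $p_0(N,d)=D_{N+1}$. Suppose that $p>p_0(N,d)$. Let $u$ be general and let $Z^*$ be an irreducible component of $\CZ_u$. We shall construct a chain of subvarieties
$$\CX_u=Z^{(0)}\supsetneq Z^{(1)}\supsetneq\dots,\qquad Z^{(i)}\supseteq Z^*,\quad\deg(Z^{(i)})\leqslant D_i,$$
which ends with $Z^*$.

Suppose that $Z=Z^{(i)}$ is not $Z^*$. Then $Z\not\subseteq\CZ_u$, so there is a largest $m$ for which $Z_m$ exists. By (2) and Lemma \ref{jump}, $Z_m$ is birational to $Z$. Hence $\widetilde Z$ lifts to $J^m_u$. The pull-back of $J^{m+1}_u$ to $\widetilde Z$ is a fibre product of torsors $V_1,\dots,V_s$ under $\nu^*\Omega_{\CX_u}^\vee$. If every $\Sigma(V_l)$ surjected onto $\widetilde Z$, then so would their fibre product, and $Z_{m+1}$ would exist. So the image $I$ of some $\Sigma(V_l)$ is a proper closed subset of $Z$.

Now let $T$ be a reduced irreducible component of $Z^*_{m+1}\times_Z\widetilde Z$ which dominates $Z^*$. Its two morphisms to $J^m_u$ agree by Lemma \ref{rigid}(i). So $T$ maps to $V_l$, and therefore $Z^*\subseteq I$. We take for $Z^{(i+1)}$ a component of $I$ containing $Z^*$. Its degree is bounded by (3).

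It follows that $\deg(Z^*)\leqslant D_N$. By (2) and Lemma \ref{jump}, the normalisation $\widetilde Z^*$ lifts to every $J^m_u$.

Finally, let $\CR$ be the closure of $\fR$ in $\CX$. By (a), $\CR_u$ lies in some $Z^*$. Choose a subvariety of $\widetilde Z^*$ which maps onto $\CR_u$. By (1), its degree over $\CR_u$ is less than $p$. Its image in $J^m_u$ is $(\CR_u)_m$, which is purely inseparable over $\CR_u$ and hence birational to it. By uniqueness, $(\CR_u)_m$ is the same whether it is formed in the jet scheme of $\CX$ or in that of $\CR$. So \eqref{special} shows that $h$ is birational. This proves (e).

{\bf Step VI.} Proof of (b).

We shall call a set {\it basic} if it is a constant family or a Frobenius orbit.

\begin{lemma}\label{const}
Let $X_0$ be a projective $k$-variety with ample cotangent sheaf and let $T\to X_0$ be finite. Let $L|k$ be a finitely generated extension. If $p=0$, then $T(L)\setminus T(k)$ is finite. If $p>0$, then $T(L)\setminus T(L^{p^j})$ is finite for every $j$.
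\end{lemma}
\begin{proof}
For a constant model of $X_{0,L}$, Lemma \ref{rigid}(i) shows that $\Sigma_1$ lies in the canonical section. By Proposition \ref{points}, almost all $P\in X_0(L)$ thus have zero differential. Such points lie in $X_0(k)$ if $p=0$, which settles that case. If $p>0$ they lie in $X_0(L^p)$. Repeating the argument with $L^p,L^{p^2},\dots$, we get the lemma for $X_0$.

Suppose that the fibres of $T\to X_0$ have length $\leqslant p^a$. A point of $T(L)$ above $X_0(L^{p^{j+a}})$ is defined over a purely inseparable extension of $L^{p^{j+a}}$ of degree $\leqslant p^a$, and hence over $L^{p^j}$.
\end{proof}

{\bf Substep VI.1.} The set $X(K)$ is covered by finitely many basic sets.

We argue by induction on $\dim(X)$. We may suppose that $X=\fR$, and we may ignore the points lying in a proper closed subset of $X_{\bar K}$. Since $h$ is purely inseparable, there is a finite extension $L|K$ such that the remaining points lie in $h(Y(L))$. Fix a general $u$ and put $X_0=\CX_u$, so that $h_u:Y\to X_0$ is finite and purely inseparable. If $p=0$, we conclude by Lemma \ref{const}.

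Let $p>0$ and let $B$ be a normal projective $k$-variety with function field $L$. Choose a subfield $K_1\subseteq k$, finitely generated over $\bar\mF_p$, over which $B$ and $X_0$ are defined. Let $X_1/K_1$ be the model of $X_0$. The results of Steps I to IV apply to $X_1$, with $\bar\mF_p$ as the field of constants. There are two cases.

{\it Suppose that $X_1^{\rm c}=X_{1,\bar K_1}$.} By Step IV there is a normal projective variety $T$, defined over some $\mF_q$, and a finite purely inseparable morphism $T_k\to X_0$. After composition with a power of $\Fr$, it factors through $Y$. Since $Y$ is normal, $T_k\to Y$ is a universal homeomorphism. So $Y(L)$ lies in the image of $T(L')$ for some finite extension $L'|L$.

By Lemma \ref{const}, the complement of $\Fr(T(L'))=T(L'^q)$ in $T(L')$ is finite. Also $\bigcap_iL'^{q^i}=k$. Thus $T(L')$ is the union of $T(k)$ and of finitely many orbits of $\Fr$, as required.

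{\it Suppose that $X_1^{\rm c}\neq X_{1,\bar K_1}$.} By \eqref{equal}, there is an $m$ such that $X_1^{\rm c}$ is the image of the set $\Sigma_m$ attached to $X_1$. Choose $j$ with $p^j>m$. We claim that every $P\in X_0(L^{p^j})\setminus X_0(k)$ lies in $(X_1^{\rm c})_k$.

Such a $P$ is a non-constant rational map from the Frobenius twist $B^{(p^j)}$ to $X_0$. Let $C\subseteq B$ be a general complete intersection curve defined over $K_1^\sep$. It is smooth, and $P$ induces a non-constant morphism $C^{(p^j)}\to X_0$. By Lemma \ref{rigid}(ii), this morphism is defined over $K_1^\sep$. The curve $C^{(p^j)}$ is defined over $(K_1^\sep)^{p^j}$. So by (J2) the morphism lifts to the $m$-th jet scheme of $X_1$, and its image lies in $X_1^{\rm c}$. The union of the curves $C^{(p^j)}$ is dense in $B^{(p^j)}$, which proves the claim.

By Lemma \ref{const}, almost all points of $Y(L)\setminus Y(k)$ therefore lie in the proper closed subset $h_u^{-1}((X_1^{\rm c})_k)$. This completes the induction.

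{\bf Substep VI.2.} The intersection of a basic set with $X(K)$ is a finite union of basic sets.

The following lemma is well known.

\begin{lemma}\label{period}
Let $T$ be a variety over $\mF_q\subset k$, let $Q\in T(\bar K)$ and let $W\subseteq T_{\bar K}$ be closed. Then the set $\{i\,|\,\Fr^i(Q)\in W\}$ is eventually periodic.
\end{lemma}
\begin{proof}
We may suppose that $T$ is affine and that $W$ is given by one equation $\sum_la_lf_l=0$. Here the functions $f_l$ are defined over a finite field and the $a_l\in\bar K$ are linearly independent over $\bar\mF_p$. Let $L$ be the field generated over $\bar\mF_p$ by the $a_l$ and the coordinates of $Q$.

The $L$-spans of the spaces of $L^{q^i}$-linear relations among the $a_l$ form a decreasing sequence. The reduced echelon basis of its eventual value has entries in $\bigcap_iL^{q^i}=\bar\mF_p$. So the $a_l$ are linearly independent over $L^{q^i}$ for $i\gg0$. As $f_l(\Fr^i(Q))\in L^{q^i}$, the equation then holds exactly when all the $f_l(\Fr^i(Q))$ vanish. This condition is periodic in $i$.
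\end{proof}

Consider a basic set given by a non-constant $g:T_{\bar K}\to X_{\bar K}$. The morphism $g$ is defined over a finite Galois extension $K'|K$. For $t\in T(k)$, the point $g(t)$ lies in $X(K)$ if and only if $g(t)=g^\sigma(t)$ for all $\sigma\in{\rm Gal}(K'|K)$. This is a closed condition on $t$.

For a Frobenius orbit, we may suppose that $Q\in T(K')$, after discarding finitely many terms and enlarging $K'$. The condition then reads $g(\Fr^i(Q))=g^\sigma(\Fr^i(\sigma Q))$ for all $\sigma$. By Lemma \ref{period}, applied to $T\times T$, it is eventually periodic in $i$. An arithmetic progression of indices gives a Frobenius orbit relative to a larger finite field. This completes the proof of Theorem \ref{Mtheor}.

\section{Proof of Theorem \ref{Etheor}}\label{sec4}

{\it Outline of the proof.}

Put $q=p^e$ and let $r\geqslant q^2$ be a power of $p$, which will tend to infinity. In Step I we construct a variety with a line bundle $L$ and with local sections $x$ of $L^{-r}$ which differ by $r$-th powers. In Step II we cut it by hypersurfaces of degree independent of $r$, in order to make the cotangent bundle ample. In Step III we pass to a divisor $X_0$ of degree about $r/q$ with respect to $L$. In Step IV we show that $X_0$ carries local actions of the group scheme $\alpha_q=\Spec(k[s]/(s^q))$, with parameter $s$ in $L^{-r/q}$. The equation $w^q=x$ defines a torsor under the same group. Twisting $X_0$ by $t$ times this torsor gives $X$ in Step V. The Chern numbers are computed in Step VI.

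{\it The proof.}

{\bf Step I.} A Tango structure.

Let $E$ be an ordinary elliptic curve over $k$, let $N=3n+3$ and let $A=E^N$. Let $L$ be the cube of an ample line bundle on $A$, so that $L\otimes M$ is very ample for all $M\in\Pic^0(A)$. All the schemes below lie over $A$. {\it Line bundles coming from $A$ will always be trivialised locally on $A$.}

Choose a line bundle of order exactly $r$ on $E$, with a trivialisation of its $r$-th power. Let $M_1,\dots,M_N$ be its pull-backs to $A$. Let $\widetilde A\to A$ be the finite flat cover obtained by adjoining sections $\eta_i$ of $M_i$ with $\eta_i^r=1$.

In a local trivialisation, $\eta_i$ is a function and $y_i:=\eta_i^r$ is a unit on the $i$-th factor $E$. The forms $dy_i/y_i$ glue to a global form on $E$. This form is non-zero, since otherwise the $p$-th roots of $y_i$ would trivialise $M_i^{r/p}$. So it vanishes nowhere, and $y_1,\dots,y_N$ are \'etale coordinates on $A$.

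Choose sections $v_i\in H^0(A,L\otimes M_i)$ whose set $\Phi$ of common zeros is finite. Put
$$\beta_{ij}:=v_i\eta_j-v_j\eta_i\in H^0(\widetilde A,L\otimes M_i\otimes M_j).$$
Let $\bar W$ be the spectrum of the $\CO_A$-subalgebra of $\CO_{\widetilde A}$ generated by the $\beta_{ij}$. It is finite and radicial over $A$. The bundle $L^2$ is very ample on $\bar W$: one obtains an embedding from the sections coming from $A$ and the products of the $\beta_{ij}$ with the sections of $L\otimes M_i^{-1}\otimes M_j^{-1}$.

Let $W\subseteq\bar W$ be the preimage of $A\setminus\Phi$. Over the chart $\{v_i\neq0\}$, the algebra is generated by the elements $b_j=\beta_{ij}/v_i$, $j\neq i$, and we have
$$b_j^r=y_j-(v_j/v_i)^ry_i.$$
These functions form, together with $y_i$, a system of \'etale coordinates on $A$. Hence $W$ is a smooth variety, with \'etale coordinates $y_i$ and $b_j$ ($j\neq i$) on this chart. The image of $\Omega_A$ in $\Omega_W$ is generated by $dy_i$.

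Let $x_i:=(\eta_i/v_i)^r$. This is a section of $L^{-r}$ on the $i$-th chart, locally equal to $y_i/v_i^r$. On $W$ we have
\begin{equation}\label{tango}
x_j-x_i=\gamma_{ij}^{\,r},\qquad\gamma_{ij}:=\frac{\eta_j}{v_j}-\frac{\eta_i}{v_i}=\frac{\beta_{ij}}{v_iv_j},
\end{equation}
and $(\gamma_{ij})$ is a cocycle with values in $L^{-1}|_W$. We write $x$ for any of the $x_i$. The $dx_i$ glue to a nowhere vanishing section $dx$ of $\Omega_W\otimes L^{-r}$. {\it The differential on $W$ of any local function on $A$ is a multiple of $dx$.}

Let $\mathcal K$ be the kernel of $(v_i):\bigoplus_iM_i^{-1}\to L$ on $A\setminus\Phi$. The map $(a_i)\mapsto d(\sum_ia_i\eta_i)$ sends a local basis of $\mathcal K$ to the basis $(db_j)$ of $\Omega_{W/A}$. So there is an exact sequence of vector bundles on $W$
\begin{equation}\label{cot}
0\to L^r\stackrel{dx}{\longrightarrow}\Omega_W\to\mathcal K\to0.
\end{equation}

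{\bf Step II.} A subvariety with ample cotangent bundle.

We use the following theorem of S.-Y.~Xie \cite[Th.~1.3]{Xie}, which holds over every infinite field. If $2c\geqslant l$ and $d$ is large enough, then the intersection of $c$ general hypersurfaces of degree $d$ in $\mP^l$ has ample cotangent bundle. We take $c=2n+2$ and $l=4n+4$, and we fix such a $d$. It does not depend on $r$.

Choose $4n+5$ general sections of $L^2$ on $\bar W$. They define a finite morphism $\pi:\bar W\to\mP^{4n+4}$. The bundle of $1$-jets of $L^2$ on $W$ has rank $3n+4$ and is generated by the jets of global sections. So our sections generate it outside a closed set of codimension at least $n+2$. Hence there is a closed subset of $\bar W$, of dimension at most $2n+1<c$, outside which $\bar W$ is smooth and $\pi$ is unramified.

Let $S\subseteq\mP^{4n+4}$ be the intersection of $c$ general hypersurfaces of degree $d$ and let $V=\pi^{-1}(S)$. Then $V$ avoids that closed subset and lies in $W$. By Bertini's theorems for unramified morphisms \cite[Th.~6.10]{Jouanolou}, $V$ is a smooth projective variety of dimension $n+1$. Since $V\to S$ is finite and unramified, $\Omega_V$ is ample.

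At a point where $\pi$ is unramified, the differentials of the $c$ equations can be prescribed freely. So for general $S$, the form $dx$ does not vanish identically on $V$.

By \eqref{cot} and adjunction, we have $\det(\Omega_V)\simeq L^{r-1+2dc}\otimes M$, where $M=\bigotimes_iM_i^{-1}$.

{\bf Step III.} The variety $X_0$.

Let $z_1,\dots,z_n$ be general sections of $L^2$ on $V$. For $P\in V$, let $\rho(P)$ be the dimension of the span of $dx,dz_1,\dots,dz_n$ at $P$. It does not depend on the trivialisations. We claim that
\begin{equation}\label{rank}
\dim\{P\in V\,|\,\rho(P)\leqslant i\}\leqslant i\qquad(0\leqslant i\leqslant n).
\end{equation}
Indeed, the covectors $dz_j(P)$ can be prescribed freely. Where $dx(P)\neq0$, the condition $\rho(P)\leqslant i$ on $(z_j)$ has codimension at least $n+1-i$. The locus where $dx$ vanishes has dimension at most $n$, and there the condition has codimension at least $n-i$. A dimension count gives \eqref{rank}. In particular
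$$J:=dx\wedge dz_1\wedge\dots\wedge dz_n\in H^0(V,L^\kappa\otimes M),\qquad\kappa:=2dc+2n-1,$$
is not zero.

Put $b=r/q+1-q\kappa$, and take $r$ so large that $b\geqslant1$. Let $X_0\subseteq V$ be the divisor of
$$f=\theta_0+\theta_1z_1+\dots+\theta_nz_n,$$
where $\theta_1,\dots,\theta_n\in H^0(A,L^b)$ and $\theta_0\in H^0(A,L^{b+2})$ are general. The equations $f(P)=0$ and $df(P)=0$ impose $\rho(P)+1$ independent linear conditions on the $\theta_j$. So $X_0$ is smooth, by \eqref{rank}. It is an ample divisor and hence connected. Its dimension is $n$ and its cotangent bundle is ample.

Since $\theta_0$ is general, $J\theta_2$ does not vanish identically on $X_0$. We have $df\equiv\sum_j\theta_jdz_j$ modulo $dx$, so $df$ and $dx$ are independent wherever $J\theta_2\neq0$. Hence $dx$ is not zero on $X_0$, and {\it $x$ is not a $p$-th power in $k(X_0)$.}

{\bf Step IV.} Local actions of $\alpha_q$.

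Choose $\sigma\in H^0(A,L\otimes M^{-q})$ not vanishing identically on $X_0$. Define sections of $L^{r/q+2}$ on $V$ by
$$u_1=\sigma J^q\theta_2,\qquad u_2=-\sigma J^q\theta_1,\qquad u_3=\dots=u_n=0.$$
Let $\Spec(R)\subseteq V$ be a small affine open set in one of the charts, with \'etale coordinates $\xi=(\xi_0,\dots,\xi_n)$, on which our line bundles are trivialised.

\begin{lemma}\label{action}
There is a unique homomorphism of $k$-algebras $a:R\to R[s]/(s^q)$ which is the identity modulo $s$ and satisfies
$$a(x)=x,\qquad a(z_j)=z_j+su_j.$$
It is an action of $\alpha_q$. It fixes the $q$-th powers, the functions coming from $A$ and the function $f$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\phi=(x,z_1,\dots,z_n)$ is a separating transcendence basis of $k(V)$.

For existence we use Newton's method. Let $\Delta$ be the Jacobian matrix of $\phi$ with respect to $\xi$. Its determinant is a unit times $J$, so $J\Delta^{-1}$ has entries in $R$. For a vector $\tau$ with entries in $sR[s]/(s^q)$, the substitution $\xi\mapsto\xi+J\tau$ defines a homomorphism $R\to R[s]/(s^q)$. It sends $\phi$ to
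$$\phi+J\Delta\tau+J^2\Theta(\tau),$$
where $\Theta$ is a polynomial map over $R$ with only terms of degree $\geqslant2$. Since $q\geqslant2$, we can write $(0,u_1,\dots,u_n)=J^2u'$ with $u'\in R^{n+1}$. It is thus enough to solve
$$\tau=J\Delta^{-1}(su'-\Theta(\tau)).$$
This can be done by iteration, because $s$ is nilpotent.

The homomorphism $a$ fixes $q$-th powers, since $s^q=0$. The functions $x$ and $b_j^r$ form a $p$-basis of $k(A)$, so $k(A)\subseteq k(W)^q(x)$, and more precisely every local function on $A$ is a polynomial in $x$ whose coefficients are $q$-th powers of local functions on $W$. Such functions are therefore fixed. Hence the $u_j$ are fixed, and
$$a(f)=f+s(\theta_1u_1+\theta_2u_2)=f.$$
Finally, the two homomorphisms to $R[s,s']/(s^q,s'^q)$ which must agree for $a$ to be an action both fix $x$ and send $z_j$ to $z_j+(s+s')u_j$. So they agree.
\end{proof}

{\bf Step V.} The family.

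Let $X'\to X_0$ be the finite flat cover obtained by adjoining, on the $i$-th chart, a section $w_i$ of $L^{-r/q}$ with $w_i^q=x_i$. By \eqref{tango}, the charts can be glued by $w_j=w_i+\gamma_{ij}^{r/q}$. Since $x$ is not a $p$-th power in $k(X_0)$, the scheme $X'$ is a projective $k$-variety.

Locally $X'\times\mA^1$ is the spectrum of $R'=(R/f)[t][w]/(w^q-x)$. We let $\alpha_q$ act $k[t]$-linearly on $R'$ as follows. On $R/f$ it acts by $a$, with $s$ replaced by $ts$. On $w$ it acts by $w\mapsto w+s$. This action is free, because of the formula for $w$. So if $R''$ is the ring of invariants, then $\Spec(R')\to\Spec(R'')$ is an $\alpha_q$-torsor (see \cite[\S12]{Mumford}), and
\begin{equation}\label{free}
R'=R''[w]/(w^q-x).
\end{equation}

The ring $R''$ does not depend on our choices. A change of chart alters $x$ and $w$ by $q$-th powers, since $r\geqslant q^2$, so it does not affect the action. A change of trivialisation of $L$ multiplies $s$ and $w$ by the same unit coming from $A$, and this unit is invariant. So the rings $R''$ glue to a scheme $\CX$, which is finite over $A\times\mA^1$.

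By \eqref{free}, $\CX$ is flat over $\mA^1$ and its fibres are the quotients of the fibres of $X'\times\mA^1$. For $t=0$ the group acts only on $w$, so the fibre at $0$ is $X_0$.

Let $X$ be the generic fibre of $\CX$. Smoothness and ampleness are open conditions. So $X$ is smooth and projective over $K=k(t)$, its cotangent bundle is ample, and it has the same Chern numbers as $X_0$. There is a finite surjective morphism $X'_K\to X$. Hence $X$ is geometrically irreducible and $X(K)$ is dense.

Let $h:Y_{K^\sep}\to X_{K^\sep}$ be given by Theorem \ref{Mtheor}(c). Its universal property, applied to the normalisation of $X'$, gives an inclusion $k(Y)\subseteq k(X')$ such that
$$\bar K(X)\subseteq\bar K(Y)\subseteq\bar K(X').$$
The rational function $z_1/u_1-tw$ is invariant, so it lies in $\bar K(Y)$. Expand $z_1/u_1$ and $w$ in a basis of $k(X')$ over $k(Y)$ containing $1$. This basis remains linearly independent over $\bar K(Y)$, and $t$ is transcendental over $k(Y)$. It follows that $w\in k(Y)$.

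By \eqref{free}, $w$ generates $\bar K(X')$ over $\bar K(X)$ and has degree $q$. Therefore $\bar K(Y)=\bar K(X)(w)$, and $h$ has degree $q$ and exponent $e$. In particular $X$ is not isotrivial, since an isomorphism from a constant variety would have to factor through $h$.

{\bf Step VI.} The Chern numbers.

Let $\ell=\rc_1(L|_{X_0})$. The classes of the $M_i$ are torsion. So \eqref{cot} and the conormal sequences of $X_0\subseteq V\subseteq W$ give, with rational coefficients,
$$\rc(\Omega_{X_0})=\frac{1+r\ell}{(1+\ell)(1-2d\ell)^{2n+2}\,(1-(b+2)\ell)}.$$
Put $\mu=r/q$ and let $r$ tend to infinity, with $n$, $q$ and $d$ fixed. We have $b+2=\mu+O(1)$ and
$$\frac{1+q\mu\ell}{1-\mu\ell}=1+(q+1)\sum_{i\geqslant1}\mu^i\ell^i.$$
Hence $\rc_i(\Omega_{X_0})=\big((q+1)\mu^i+O(\mu^{i-1})\big)\ell^i$ for $1\leqslant i\leqslant n$. Since $n\geqslant2$ and $\int_{X_0}\ell^n>0$, we obtain
$$\frac{\int_X\rc_1(\Omega_X)\,\rc_{n-1}(\Omega_X)}{\int_X\rc_n(\Omega_X)}=q+1+O(1/\mu).$$
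For $r$ large, this is less than $p^e+1+\varepsilon$. This completes the proof of Theorem \ref{Etheor}.

\begin{thebibliography}{99}

\bibitem{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie, {\it Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch} (SGA 6), Lecture Notes in Math. 225, Springer, 1971.

\bibitem{Buium} A.~Buium, Intersections in jet spaces and a conjecture of S.~Lang, Ann. of Math. 136 (1992).

\bibitem{Fulton} W.~Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FL} W.~Fulton and R.~Lazarsfeld, Positive polynomials for ample vector bundles, Ann. of Math. 118 (1983).

\bibitem{GR} H.~Gillet and D.~R\"ossler, Rational points of varieties with ample cotangent bundle over function fields, Math. Ann. 371 (2018); arXiv:1312.6008.

\bibitem{Grauert} H.~Grauert, Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper, Publ. Math. IH\'ES 25 (1965).

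\bibitem{Hrushovski} E.~Hrushovski, The Mordell-Lang conjecture for function fields, J. Amer. Math. Soc. 9 (1996).

\bibitem{Jouanolou} J.-P.~Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Lang} S.~Lang, Higher dimensional diophantine problems, Bull. Amer. Math. Soc. 80 (1974).

\bibitem{Manin} Yu.~I.~Manin, Rational points on algebraic curves over function fields, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).

\bibitem{MD} M.~Martin-Deschamps, Propri\'et\'es de descente des vari\'et\'es \`a fibr\'e cotangent ample, Ann. Inst. Fourier 34 (1984).

\bibitem{MS} R.~Moosa and T.~Scanlon, $F$-structures and integral points on semiabelian varieties over finite fields, Amer. J. Math. 126 (2004).

\bibitem{MB} L.~Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mP^1$, II. Exemples, Ast\'erisque 86 (1981).

\bibitem{Mukai} S.~Mukai, Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics, Kyoto J. Math. 53 (2013).

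\bibitem{Mumford} D.~Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\bibitem{Noguchi} J.~Noguchi, A higher dimensional analogue of Mordell's conjecture over function fields, Math. Ann. 258 (1981).

\bibitem{Raynaud} M.~Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in {\it C.~P.~Ramanujam, a tribute}, Springer, 1978.

\bibitem{RosslerMM} D.~R\"ossler, On the Manin-Mumford and Mordell-Lang conjectures in positive characteristic, Algebra Number Theory 7 (2013).

\bibitem{RosslerSSS} D.~R\"ossler, Strongly semistable sheaves and the Mordell-Lang conjecture over function fields, Math. Z. 294 (2020).

\bibitem{Survey} J.~Xie, Recent progress on the geometric Bombieri-Lang conjecture, arXiv:2607.02165.

\bibitem{XY} J.~Xie and X.~Yuan, Partial heights, entire curves, and the geometric Bombieri-Lang conjecture, arXiv:2305.14789.

\bibitem{Xie} S.-Y.~Xie, On the ampleness of the cotangent bundles of complete intersections, Invent. Math. 212 (2018); arXiv:1510.06323.

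\end{thebibliography}

\end{document}
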